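\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\renewcommand{\phi}{\varphi}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\df}[1]{{\bf \textsf{#1}}}

\title[Gr\"obner bases of secant ideals]{Secant ideals of Veronese subrings \\ have Gr\"obner bases of bounded degree}
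\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sam's theorem that the $i$th syzygies of the $r$th secant variety of the $d$th Veronese embedding of a projective scheme are generated in degrees bounded independently of $d$. We show, using a dimension count and Dickson's lemma, that the secant ideals have Gr\"obner bases of bounded degree. The proof works over any field, and it also bounds the regularity independently of $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a commutative graded algebra over a field $\bk$, generated by a finite-dimensional space $B_1$, and let $\Sec_{d,r}(B)$ be the quotient of $\Sym(B_d)$ by the $r$th secant ideal of the $d$th Veronese subring of $B$. In characteristic $0$, Sam proved in \cite{secver} that this ideal is generated in degrees bounded independently of $d$, and in \cite[Theorem 3.3]{secsyz} that the same holds for each $\Tor_i^{\Sym(B_d)}(\Sec_{d,r}(B), \bk)$. His proof of the second result constructs a category of operations linking the Veronese embeddings. Its modules are shown to be noetherian using Higman's lemma and the theory of Gr\"obner categories \cite{catgb}. This property is transferred to a symmetrized category by averaging, and the secant ideals are then resolved by projective modules over that category.

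The purpose of this paper is to prove the theorem using only ordinary Gr\"obner bases. We get a stronger statement (Theorem~\ref{thm:main}): over any field, there are constants $K$ and $D$, depending only on $B$ and $r$, such that the $i$th Tor group lives in degrees at most $\min(iD,\, i+KD)$ for all $d$. The argument has three steps. First, for a suitable monomial order, the initial ideals for different $d$ are mapped into one another by increasing relabelings of the indices of the variables. Second, this lets us move any standard monomial to a small value of $d$, where a dimension count shows that it involves at most $K$ distinct variables. Third, a monomial in boundedly many variables is described by boundedly many integers, so Dickson's lemma bounds the degrees of the generators of the initial ideals. No categories, Higman's lemma or symmetrization are needed, and no result of \cite{secver, secsyz} is used. We do not recover the noetherianity theorems of those papers, which are of independent interest.

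Several ingredients have precedents. The operators in the proof of Lemma~\ref{lem:stretch} are, in characteristic $0$, instances of the $*$-product of \cite{secver}, where it is shown that they preserve secant ideals. Finiteness up to increasing maps goes back to Cohen \cite{cohen}, Aschenbrenner--Hillar \cite{AH} and Hillar--Sullivant \cite{HS}. It fails in general for variables with several moving indices, like ours (see \cite{draisma}), and this is why the second step is needed. Comparing monomials by sorted lists of exponents is familiar from Garsia--Stanton \cite{GS}. Initial ideals of Veronese subrings and of secant ideals are studied in \cite{ERT} and \cite{SS}, respectively, and the standard passage from Gr\"obner bases to syzygies is applied to the case $r=1$ of projective space in \cite[Remark 3.7]{secsyz}. For sufficiently positive embeddings of smooth complex varieties with $\dim \le 2$ or $r \le 3$, much sharper information is available by geometric methods; see \cite{ENP, CLPS, lacini}.

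\subsection*{Notation}

Throughout, $\bk$ is a field of any characteristic, $B \ne 0$ is as above, and $r \ge 1$ is fixed. Tensor products are over $\bk$. We put $[0,d] = \{0,1,\dots,d\}$, and ``increasing'' means strictly increasing. We write $(1^k)$ for the vector with $k$ ones followed by as many zeros as the context requires. Dickson's lemma is the statement that every infinite sequence $\gamma_1, \gamma_2, \dots$ in $\bZ_{\ge 0}^p$ has terms with $i<j$ and $\gamma_i \le \gamma_j$ componentwise.

\section{The initial ideals} \label{sec:initial}

\subsection{Secant ideals}

We recall the definition used in \cite[\S 3]{secsyz}. The algebra $\Sec_{d,1}(B)$ is the quotient of $\Sym(B_d)$ by the kernels of the multiplication maps $\Sym^m(B_d) \to B_{dm}$. For $r>1$, $\Sec_{d,r}(B)$ is the quotient of $\Sym(B_d)$ by the kernel of the algebra map
\[
\Sym(B_d) \to \Sec_{d,1}(B) \otimes \Sec_{d,r-1}(B), \qquad b \mapsto b \otimes 1 + 1 \otimes b \quad (b \in B_d).
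\]
Thus $\Sec_{d,1}(B)$ is the image of the map $\Sym(B_d) \to B[t]$ given by $b \mapsto tb$. A tensor product of injections is injective, so by induction $\Sec_{d,r}(B)$ is the image of
\[
\Sym(B_d) \to T := B^{\otimes r}[t_1, \dots, t_r], \qquad b \mapsto t_1 b^{(1)} + \cdots + t_r b^{(r)},
\]
where $b^{(j)}$ is the copy of $b$ in the $j$th tensor factor.

Fix a graded surjection $P = \bk[x_0, \dots, x_n] \to B$ with $n \ge 1$, and set $R_d = \Sym(P_d)$. Let $\psi_d \colon R_d \to \Sym(B_d) \to T$ be the composition and let $I_d$ be its kernel. Then $I_d$ is a proper homogeneous ideal and $R_d/I_d = \Sec_{d,r}(B)$.

\subsection{A monomial order}

Let $\Lambda_d$ be the set of integer vectors $a = (a_1, \dots, a_n)$ with $d \ge a_1 \ge \cdots \ge a_n \ge 0$. We regard $R_d$ as the polynomial ring in the variables
\[
z_a = x_0^{d-a_1} x_1^{a_1-a_2} \cdots x_{n-1}^{a_{n-1}-a_n} x_n^{a_n} \in P_d \qquad (a \in \Lambda_d).
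\]
With this indexing, multiplication by $x_k$ is the map $P_d \to P_{d+1}$ given by $z_a \mapsto z_{a+(1^k)}$.

\begin{definition}
The \df{entries} of a monomial $w = z_{a^1} \cdots z_{a^m}$ are the $nm$ coordinates of $a^1, \dots, a^m$, zeros included. Its \df{shape} $\lambda(w)$ is the list of its entries in weakly decreasing order. We compare monomials first by degree, then by the lexicographic order on shapes, and finally by the lexicographic monomial order in which the variables are ranked lexicographically by their indices.
\end{definition}

This is a monomial order, because two shapes of the same length are compared by looking at the largest integer that occurs in them with different multiplicities. Let $M_d$ be the initial ideal of $I_d$. The monomials outside $M_d$ are called \df{standard}. They form a basis of $R_d/I_d$, and a divisor of a standard monomial is standard.

An increasing map $\pi \colon [0,d] \to [0,e]$ induces a ring map $\pi \colon R_d \to R_e$ by $z_a \mapsto z_{(\pi(a_1), \dots, \pi(a_n))}$. It preserves each of the three comparisons above, so $v<w$ implies $\pi(v) < \pi(w)$. It need not send $I_d$ into $I_e$ (see Example~\ref{eg:quartic}), but we have the following.

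\begin{lemma} \label{lem:stretch}
If $\pi \colon [0,d] \to [0,e]$ is increasing, then $\pi(M_d) \subseteq M_e$.
\end{lemma}

\begin{proof}
By factoring $\pi$, we may assume that $e=d+1$. Let $c$ be the value missed by $\pi$, so that $\pi$ adds $1$ to the entries that are $\ge c$ and fixes the others. Multiplication by $\sum_k s^k x_k$, where $s$ is a new variable, gives a ring map
\[
\phi \colon R_d \to R_{d+1}[s], \qquad z_a \mapsto \sum_{k=0}^n s^k z_{a+(1^k)}.
\]
Let $\theta \colon T \to T[s]$ be the $B^{\otimes r}$-algebra map with $\theta(t_j) = t_j \sum_k s^k x_k^{(j)}$. Evaluating on variables shows that $\psi_{d+1} \phi = \theta \psi_d$. Hence, for $f \in I_d$, the coefficient of each power of $s$ in $\phi(f)$ belongs to $I_{d+1}$.

Let $w$ be the leading monomial of a homogeneous element $f \in I_d$, and let $N$ be the number of entries of $w$ that are $\ge c$. Then $\lambda(\pi(w)) = \lambda(w) + (1^N)$. We will show that the coefficient $g$ of $s^N$ in $\phi(f)$ has leading monomial $\pi(w)$.

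Let $v = z_{a^1} \cdots z_{a^m}$ be a monomial of $f$. The coefficient of $s^N$ in $\phi(v)$ is the sum of the monomials
\[
v' = z_{a^1+(1^{k_1})} \cdots z_{a^m+(1^{k_m})} \qquad (0 \le k_i \le n, \quad k_1 + \cdots + k_m = N).
\]
Each $v'$ is obtained by raising $N$ entries of $v$ by $1$. Therefore
\begin{equation} \label{eqn:raise}
\lambda(v') \le \lambda(v) + (1^N),
\end{equation}
with equality exactly when no raised entry of $v$ is smaller than an unraised one. Indeed, if $p$ is raised, $q$ is not, and $p<q$, then raising $q$ instead replaces $\{p+1,q\}$ by $\{p,q+1\}$, which makes the sorted list larger.

If $\lambda(v) < \lambda(w)$, then \eqref{eqn:raise} gives $v' < \pi(w)$ for every summand $v'$. If $\lambda(v) = \lambda(w)$, then $v$ has exactly $N$ entries $\ge c$. So equality holds in \eqref{eqn:raise} for exactly one summand, the one that raises those entries, and all other summands are smaller than $\pi(w)$. That one summand is $\pi(v)$, which is smaller than $\pi(w)$ unless $v=w$. So $\pi(w)$ has the same coefficient in $g$ as $w$ has in $f$, and every other monomial of $g$ is smaller.
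\end{proof}

\subsection{Degree bounds}

Suppose that a monomial $w \in R_d$ involves $k \ge 1$ distinct variables. Its entries take $e+1$ distinct values, where $e+1 \le nk$. Let $\pi \colon [0,e] \to [0,d]$ list these values in increasing order. Then $w = \pi(\overline{w})$ for a unique monomial $\overline{w} \in R_e$, which we call the \df{compression} of $w$. It also involves $k$ distinct variables.

\begin{lemma} \label{lem:count}
Let $K$ be the largest integer such that $2^K \le (nK^2+1)^{r(n+2)}$. For every $d$, a standard monomial of $R_d$ involves at most $K$ distinct variables.
\end{lemma}

\begin{proof}
Suppose that a standard monomial involves $k \ge 1$ distinct variables, and let $w$ be their product. Then $w$ is standard, and by Lemma~\ref{lem:stretch} so is its compression $\overline{w} \in R_e$. Hence the $2^k$ divisors of $\overline{w}$ have linearly independent images under $\psi_e$. Each $\psi_e(z_a)$ is a polynomial of degree $e+1$ in the $r(n+2)$ elements $t_j, x_i^{(j)}$ of $T$. So these images are polynomials of degree at most $k(e+1) \le nk^2$ in those elements, which gives $2^k \le (nk^2+1)^{r(n+2)}$.
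\end{proof}

\begin{proposition} \label{prop:grobner}
There is a constant $D$ such that, for every $d$, the ideal $M_d$ is generated in degrees $\le D$. Equivalently, $I_d$ has a Gr\"obner basis consisting of elements of degree $\le D$.
\end{proposition}

\begin{proof}
Let $w$ be a minimal monomial generator of $M_d$. Dividing $w$ by a variable gives a standard monomial, so $w$ involves $k \le K+1$ distinct variables. Write $w = \pi(\overline{w})$, where $\overline{w} = z_{a^1}^{m_1} \cdots z_{a^k}^{m_k} \in R_e$ is the compression and $a^1 > \cdots > a^k$. Since $e < n(K+1)$, there are only finitely many possibilities for the \df{pattern} $(e; a^1, \dots, a^k)$. We record the remaining data in the vector
\[
\gamma(w) = \big(m_1, \dots, m_k,\ \pi(0),\ \pi(1)-\pi(0), \dots, \pi(e)-\pi(e-1),\ d-\pi(e)\big) \in \bZ_{\ge 0}^{k+e+2}.
\]

If there is no such $D$, then there is an infinite sequence of minimal generators of the ideals $M_d$, with $d$ varying, that have increasing degrees and a common pattern. By Dickson's lemma, it contains terms $w \in M_d$ and $w' \in M_{d'}$ with $\deg w < \deg w'$ and $\gamma(w) \le \gamma(w')$. Let $\pi$ and $\pi'$ be the corresponding maps. Every gap of $\pi'$, including the two at the ends, is at least as long as the corresponding gap of $\pi$. So there is an increasing map $\rho \colon [0,d] \to [0,d']$ with $\rho \pi = \pi'$. Comparing exponents, we see that $\rho(w)$ is a proper divisor of $w'$. But $\rho(w) \in M_{d'}$ by Lemma~\ref{lem:stretch}, contradicting the minimality of $w'$.
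\end{proof}

\section{Bounding the syzygies}

We use two standard facts about a polynomial ring $R$, a homogeneous ideal $I$, and an initial ideal $M$ of $I$.
\begin{itemize}
\item Semicontinuity: $\dim_\bk \Tor_i^R(R/I, \bk)_m \le \dim_\bk \Tor_i^R(R/M, \bk)_m$ for all $i,m$ \cite[Theorem 8.29]{CCA}.
\item The Taylor resolution: if $\Tor_i^R(R/M, \bk)$ is nonzero in the multidegree of a monomial $u$, then $u$ is the least common multiple of $i$ minimal generators of $M$ \cite[\S 6.1]{CCA}.
\end{itemize}

\begin{theorem} \label{thm:main}
Let $K$ and $D$ be the constants of Lemma~\ref{lem:count} and Proposition~\ref{prop:grobner}. For all $d, i \ge 0$, the graded vector space $\Tor_i^{\Sym(B_d)}(\Sec_{d,r}(B), \bk)$ vanishes in degrees greater than
\[
C_B(i,r) = \min(iD,\ i+KD).
\]
\end{theorem}

\begin{proof}
Put $S = \Sec_{d,r}(B) = R_d/I_d$ and choose a splitting $P_d = B_d \oplus U$, where $U$ is the kernel of $P_d \to B_d$. Since $U$ annihilates $S$, the Koszul complex of $S$ over $\Sym(B_d)$ is a direct summand of its Koszul complex over $R_d$. So it is enough to bound the degrees of $\Tor_i^{R_d}(S, \bk)$, and by semicontinuity we may replace $S$ by $R_d/M_d$.

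Suppose that $\Tor_i^{R_d}(R_d/M_d, \bk)$ is nonzero in the multidegree of $u$. Then $u$ is the least common multiple of $i$ monomials of degree $\le D$. This gives $\deg u \le iD$, which is the first bound, and shows that every exponent of $u$ is at most $D$. Moreover, the $i$th term $\bigwedge^i P_d \otimes R_d/M_d$ of the Koszul complex is nonzero in this multidegree, so $u$ is the product of $i$ variables and a standard monomial $v$. The monomial $v$ involves at most $K$ variables, each with exponent at most $D$. Hence $\deg u \le i + KD$.
\end{proof}

Taking $B$ to be the homogeneous coordinate ring of a projective scheme gives the geometric statement \cite[Corollary 3.5]{secsyz}, in the following stronger form.

\begin{corollary}
Let $X$ be a closed subscheme of a projective space over a field. The Castelnuovo--Mumford regularity of the coordinate ring of the $r$th secant scheme of the $d$th Veronese re-embedding of $X$ is bounded by a constant that depends only on $X$ and $r$.
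\end{corollary}

\begin{remark}
The constant $K$ is explicit. The constant $D$ is not, since it comes from Dickson's lemma. The bound in \cite{secsyz} is not explicit either.
\end{remark}

\begin{example} \label{eg:quartic}
We illustrate Lemma~\ref{lem:stretch} in the setting of \cite[Example 3.8]{secsyz}. Take $B = \bk[x_0,x_1]$, $r=2$ and $d=4$. The ideal $I_4$ contains the Hankel determinant
\[
f = z_4z_2z_0 - z_4z_1^2 - z_3^2z_0 + 2z_3z_2z_1 - z_2^3,
\]
whose leading monomial is $w = z_4z_2z_0$. Let $\pi \colon [0,4] \to [0,5]$ miss the value $3$, so that $N=1$. The polynomial $\pi(f)$ is not in $I_5$, since the substitution $z_a = y^a$ sends it to $-y^6(y-1)^2$. On the other hand, the coefficient of $s$ in $\phi(f)$ is
\[
z_5z_2z_0 - z_5z_1^2 - z_4z_3z_0 + z_4z_2z_1 + z_3^2z_1 - z_3z_2^2 =
\det \begin{pmatrix} z_0 & z_1 & z_3 \\ z_1 & z_2 & z_4 \\ z_2 & z_3 & z_5 \end{pmatrix}.
\]
This lies in $I_5$ and has leading monomial $\pi(w) = z_5z_2z_0$.
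\end{example}

\section{Complements}

The same proof gives the multi-graded statement \cite[Theorem 4.1]{secsyz}. Let $B$ be graded by $\bZ_{\ge 0}^\ell$ and generated by finitely many elements of total degree $1$. For $\bd \in \bZ_{\ge 0}^\ell$, define $\Sec_{\bd,r}(B)$ as before, with $B_\bd$ in place of $B_d$.

\begin{theorem}
There are constants $K$ and $D$, depending only on $B$ and $r$, such that for all $\bd$ and $i$, the space $\Tor_i^{\Sym(B_\bd)}(\Sec_{\bd,r}(B), \bk)$ vanishes in degrees greater than $\min(iD,\, i+KD)$.
\end{theorem}

\begin{proof}
Take $P$ to have $\ell$ blocks of $n+1$ variables each. The variables of $R_\bd = \Sym(P_\bd)$ are indexed by $\Lambda_{d_1} \times \cdots \times \Lambda_{d_\ell}$. A monomial now has one shape for each block, and we order monomials as before using the concatenation of these shapes. We use $\ell$-tuples of increasing maps, and we compress each block separately.

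In Lemma~\ref{lem:stretch} it suffices to increase a single $d_h$ by $1$. Define $\phi$ and $\theta$ using the variables of the $h$th block, and count and raise entries only in that block. The other shapes do not change, so \eqref{eqn:raise} holds with $(1^N)$ placed in the $h$th block, and the rest of the proof is the same. In Lemma~\ref{lem:count}, the image in $T$ of a variable of the compression has degree $1 + e_1 + \cdots + e_\ell \le \ell nk$, so the inequality becomes
\[
2^k \le (\ell n k^2+1)^{r(\ell(n+1)+1)},
\]
which again bounds $k$. In Proposition~\ref{prop:grobner} there are again finitely many patterns, and $\gamma(w)$ contains one list of gaps for each block. The proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

For projective spaces in characteristic $0$, Sam also removes the dependence on the dimension \cite[Theorem 3.6]{secsyz}. This is a consequence of the main theorem, and we include his argument for completeness.

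\begin{corollary}
Suppose that $\bk$ has characteristic $0$. The bound $C_B(i,r)$ for $B = \Sym(\bk^{r+i})$ is also valid for $B = \Sym(V)$, for every finite-dimensional vector space $V$.
\end{corollary}

\begin{proof}
Fix $d$ and $m$. The degree $m$ part of the $i$th Tor group is a polynomial functor of $V$. By the Koszul complex, it is a subquotient of $\bigwedge^i(\Sym^d V) \otimes \Sym(V)^{\otimes r}[t_1, \dots, t_r]$, and hence of a direct sum of tensor products of $r+i$ symmetric powers of $V$. By Pieri's rule, it is a sum of Schur functors indexed by partitions with at most $r+i$ parts. Each of these is nonzero on $\bk^{r+i}$. So if the functor vanishes on $\bk^{r+i}$, then it is zero.
\end{proof}

\end{document}
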